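\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\g}{\gamma}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\RB}{{\mathcal R}}
\newcommand{\GB}{{\mathcal R}^{\gamma}}
\newcommand{\DB}{{\mathcal R}^{\gamma}_{d}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{The gap between $R$-boundedness and $\g$-boundedness}
\author{Claude}
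\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwapie\'n, Veraar and Weis proved that all $\g$-bounded families in $\calL(X,Y)$ are $R$-bounded exactly when $X$ has finite cotype. We determine the best constant in this implication, up to a universal factor, for every pair of spaces and every cardinality of the family. We then show that the two notions already differ for the resolvent, the semigroup and the powers of a single operator. In particular, there is a $\g$-sectorial operator on $c_0$ which is not $R$-sectorial. Finally, we answer a question left open by the same authors: $\g$-boundedness in $\calL(X)$ can be tested on distinct operators if and only if $X$ has finite cotype.
\end{abstract}

\maketitle

\section{Introduction}

Many results on Fourier multipliers, functional calculus and evolution equations in Banach spaces require an estimate
\begin{equation}\label{eq:def}
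\Big(\E\Big\|\sum_{j=1}^m \xi_j T_jx_j\Big\|^2\Big)^{1/2}\leq C\Big(\E\Big\|\sum_{j=1}^m \xi_j x_j\Big\|^2\Big)^{1/2}
\end{equation}
for operators $T_j$ taken from a family $\sT\subseteq\calL(X,Y)$. A Rademacher sequence $(\xi_j)$ leads to the $R$-bound $\RB(\sT)$, and a Gaussian sequence to the $\g$-bound $\GB(\sT)\leq\RB(\sT)$. Kwapie\'n, Veraar and Weis \cite[Theorem 1.1]{KVW} showed that, for nonzero $X$ and $Y$, the two bounds are finite for the same families if and only if $X$ has finite cotype (see also \cite[Theorem 8.6.4]{HNVW}). Their proof is related to the work of Montgomery-Smith \cite{MS} on the Gaussian and Rademacher cotype of operators. For a recent result on these cotypes see \cite{Wu}.

We strengthen this theorem in three ways. The first concerns the constant, whose dependence on $X$ is not determined in \cite{KVW}. Let $N(X)$ be the supremum of all $N$ such that $X$ contains a $2$-isomorphic copy of $\ell^\infty_N$. By the Maurey--Pisier theorem \cite{MP}, $N(X)<\infty$ if and only if $X$ has finite cotype. For $n\in\{1,2,\ldots,\infty\}$ put
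\[L_n(X)=\big(\log(1+\min\{n,N(X)\})\big)^{1/2}.\]

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be nonzero Banach spaces and $n\in\{1,2,\ldots,\infty\}$. Let $C_n(X,Y)$ be the least $C\in[1,\infty]$ such that $\RB(\sT)\leq C\,\GB(\sT)$ for all $\sT\subseteq\calL(X,Y)$ with at most $n$ elements, where $n=\infty$ means no restriction. Then
\[C_n(X,Y)\eqsim L_n(X),\]
with constants independent of $X$, $Y$ and $n$.
\end{theorem}

The second improvement concerns the families themselves. The counterexamples in \cite{KVW} are sets of rank one operators, while the families met in applications are mostly resolvents and semigroups. Sectorial operators which are not $R$-sectorial go back to Kalton and Lancien \cite{KL}, and further examples are given in \cite{AL} and \cite{LNVW}. We have not found in the literature one which is shown to be $\g$-sectorial. Such an operator exists already on $c_0$.

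\begin{theorem}\label{thm:c0}
The space $c_0$ has a Schauder basis whose partial sum projections are $\g$-bounded but not $R$-bounded. On complex $c_0$ there is a compact injective operator $A$ with dense range which is $\g$-sectorial of angle zero and is not $R$-sectorial of any angle. Moreover, the semigroup $\{e^{-tA}:t\geq0\}$ and the set of powers of $e^{-A}$ are $\g$-bounded but not $R$-bounded.
\end{theorem}

The construction shows that each of these special classes of families detects finite cotype.

\begin{theorem}\label{thm:sect}
Let $X$ be a complex Banach space and $1\leq p<\infty$. Then the following four conditions are equivalent:
\begin{enumerate}[(i)]
\item Every $\g$-sectorial operator on $L^p(\R;X)$ is $R$-sectorial.
\item Every $\g$-bounded $C_0$-semigroup on $L^p(\R;X)$ is $R$-bounded.
\item Every operator on $L^p(\R;X)$ with $\g$-bounded powers has $R$-bounded powers.
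\item $X$ has finite cotype.
\end{enumerate}
One cannot replace $L^p(\R;X)$ by $X$: there is a space without finite cotype on which the three implications in (i)--(iii) all hold.
\end{theorem}

The third improvement concerns repetitions among the $T_j$ in \eqref{eq:def}. They can be excluded in the Rademacher case \cite[Lemma 3.3]{CPSW}, and the Gaussian case is left open in \cite[Remark 2.2]{KVW}. Let $\DB(\sT)$ be the best constant in the Gaussian version of \eqref{eq:def} for \emph{distinct} $T_1,\ldots,T_m\in\sT$. We will prove the upper estimate of Theorem \ref{thm:main} with $\DB$ in place of $\GB$. The two quantities can be as far apart as this estimate allows.

\begin{theorem}\label{thm:distinct}
Let $X$ and $Y$ be nonzero Banach spaces.
\begin{enumerate}[(i)]
\item Suppose that $Y$ does not have finite cotype. Then the best constant in $\GB(\sT)\leq C\,\DB(\sT)$, for $\sT\subseteq\calL(X,Y)$ with at most $n$ elements, satisfies $C\eqsim L_n(X)$. If $X$ does not have finite cotype either, there is a family with $\DB(\sT)<\infty=\GB(\sT)$.
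\item If $Y$ has finite cotype, then $\GB(\sT)\lesssim_Y\DB(\sT)$ for all $\sT\subseteq\calL(c_0,Y)$.
\item Every $\sT\subseteq\calL(X)$ with $\DB(\sT)<\infty$ is $\g$-bounded if and only if $X$ has finite cotype.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Its lower estimate comes from the example in \cite{KVW}, and the matching upper estimate from a quantitative form of the Maurey--Pisier theorem. Section \ref{sec:sect} contains the main construction, a basis indexed by binary trees, together with the proofs of Theorems \ref{thm:c0} and \ref{thm:sect} and their quantitative versions. Theorem \ref{thm:distinct} is proved in Section \ref{sec:distinct}.

\section{Preliminaries}

Banach spaces are real or complex, and complex whenever sectorial operators are discussed. In both cases $(r_j)$ is a real Rademacher sequence and $(\g_j)$ is a real standard Gaussian sequence. For a random vector $\xi$ we write $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$. The constants in $\lesssim$ and $\eqsim$ are universal unless a subscript indicates otherwise.

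If $N\leq N(X)$ is finite, then the Hahn--Banach theorem gives operators
\begin{equation}\label{eq:JQ}
J:\ell^\infty_N\to X,\quad Q:X\to\ell^\infty_N\quad\text{with}\quad QJ=I,\quad \|J\|\leq1,\quad\|Q\|\leq2.
\end{equation}

We use the following standard properties of $\RB$ and $\GB$ without comment (see \cite[Chapter 8]{HNVW}). Both are subadditive under sums and unions and submultiplicative under products, and both equal the operator norm on singletons. They grow by at most a factor $2$ on passing to the strong closure of the absolutely convex hull. A $C^1$ function on an interval whose derivative is integrable in operator norm has $R$-bounded range.

\begin{facts}
We need the following Gaussian estimates.
\begin{enumerate}[(i)]
\item In every Banach space, Jensen's inequality gives
\begin{equation}\label{eq:RG}
\Big\|\sum_j r_jx_j\Big\|_2\leq\sqrt{\pi/2}\,\Big\|\sum_j\g_jx_j\Big\|_2.
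\end{equation}
\item By \cite[Lemma 3.2 and Remark 3.3]{KVW},
\begin{equation}\label{eq:max}
\tfrac1{16}\log m\leq\E\max_{j\leq m}\g_j^2\leq2\log(2m).
\end{equation}
\item For centred real Gaussian variables $\xi_k$, not necessarily independent,
\begin{equation}\label{eq:union}
\Big\|\sup_{k\geq1}|\xi_k|\Big\|_2\lesssim\sup_{k\geq1}\,(\log(k+1))^{1/2}\|\xi_k\|_2.
\end{equation}
Indeed, if the supremum on the right is $1$, then $\P(\sup_k|\xi_k|>t)\leq\sum_k(k+1)^{-t^2/2}$.
\item By \cite[Proposition 3.1 and Lemma 3.4]{KVW}, the coordinate functionals on $\ell^\infty_m$, $m\geq2$, satisfy
\begin{equation}\label{eq:coord}
\RB(\{e_1^*,\ldots,e_m^*\})=\sqrt m,\qquad\GB(\{e_1^*,\ldots,e_m^*\})\lesssim\sqrt{m/\log m}.
\end{equation}
For complex scalars the second estimate follows by taking real and imaginary parts.
\end{enumerate}
\end{facts}

\begin{definition}
A closed operator $A$ whose resolvent set contains $(-\infty,0)$ is \emph{$\g$-sectorial} if
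\[\sF_A=\{(I+tA)^{-1}:t>0\}\]
is $\g$-bounded, and \emph{$R$-sectorial} if $\sF_A$ is $R$-bounded. It is $\g$-sectorial \emph{of angle zero} if the family $\{(I+zA)^{-1}:|\arg z|\leq\omega\}$ is defined and $\g$-bounded for every $\omega<\pi$.
\end{definition}

By a Neumann series, the first two conditions are equivalent to the usual ones with an unspecified angle. We do not require dense domain or range, but our examples have both.

If $-A$ generates a $C_0$-semigroup, put $\sE_A=\{e^{-tA}:t\geq0\}$. The formula $(I+tA)^{-1}=\int_0^\infty e^{-s}e^{-stA}\,ds$ shows that $R$- and $\g$-boundedness pass from $\sE_A$ to $\sF_A$. If $A$ is bounded, then $\{e^{-sA}:0\leq s\leq1\}$ is $R$-bounded, so $\sE_A$ is $R$-bounded as soon as the powers of $e^{-A}$ are. This proves the following.

\begin{lemma}\label{lem:three}
Let $A$ be bounded, with $\GB(\sE_A)<\infty$ and $\RB(\sF_A)=\infty$. Then each of the sets $\sF_A$, $\sE_A$ and $\{e^{-kA}:k=0,1,\ldots\}$ is $\g$-bounded and not $R$-bounded.
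\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The upper estimate rests on the following form of the Maurey--Pisier comparison of Gaussian and Rademacher sums. The tools are classical: the blocking argument of James \cite{James}, the Alon--Milman theorem \cite{AM} with Talagrand's proof by random selection \cite{Tal95}, and the level set argument of \cite{MP}. The first two are also combined in \cite{ST}. We give the details because we need universal constants.

\begin{proposition}\label{prop:MP}
Let $X$ be nonzero with $N(X)<\infty$. For every finite sequence $(x_i)$ in $X$,
\[\Big\|\sum_i\g_ix_i\Big\|_2\lesssim L_\infty(X)\Big\|\sum_ir_ix_i\Big\|_2.\]
\end{proposition}

\begin{proof}
Put $m=N(X)+1$ and $q=\log m/\log(4/3)>2$.

\emph{Step 1.} Define the nondecreasing function
\[\varphi(n)=\inf\Big\{\max_{|a_i|\leq1}\Big\|\sum_{i=1}^na_iz_i\Big\|:\ z_i\in X,\ \|z_i\|\geq1\Big\}.\]
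Then $\varphi(nk)\geq\varphi(n)\varphi(k)$. To see this, split $nk$ vectors into $n$ groups of size $k$, form in each group a combination of norm at least $\varphi(k)$, and apply the definition of $\varphi(n)$ to these combinations.

Suppose that $\varphi(m)<4/3$, as witnessed by $z_1,\ldots,z_m$. If $|a_j|=\max_i|a_i|=1$, then
\[\frac43\geq\Big\|\sum_ia_iz_i\Big\|\geq2\|z_j\|-\Big\|a_jz_j-\sum_{i\neq j}a_iz_i\Big\|\geq\frac23.\]
This contradicts $m>N(X)$. Hence $\varphi(m)\geq4/3$, and therefore $\varphi(n)\geq\frac34n^{1/q}$ for all $n$.

\emph{Step 2.} Let $\|z_1\|,\ldots,\|z_n\|\geq1$ and $M=\|\sum_ir_iz_i\|_2$. We claim that $M\gtrsim n^{1/(2q)}$. Let $\delta_i$ be independent $\{0,1\}$-valued variables of mean $n^{-1/2}$, and let $f$ range over the real-linear functionals on $X$ of norm at most one. By Cauchy--Schwarz, $n^{-1/2}\sum_i|f(z_i)|\leq M$. The contraction principle \cite[Theorem 4.12]{LT} says that applying $1$-Lipschitz functions vanishing at $0$ to the coefficients of a Rademacher process at most doubles the expected supremum of its modulus. Together with symmetrization it gives
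\[\E\sup_f\sum_i\delta_i|f(z_i)|\leq M+2\,\E\sup_f\Big|\sum_ir_i\delta_i|f(z_i)|\Big|\leq5M.\]
Allowing a factor $2$ for complex scalars, we get $\E\max_{|a_i|\leq1}\|\sum_i\delta_ia_iz_i\|\leq10M$. By the Paley--Zygmund inequality, $\sum_i\delta_i\geq\sqrt n/2$ with probability at least $1/8$. Step 1 now yields $10M\geq\frac3{32}(\sqrt n/2)^{1/q}$, which proves the claim.

\emph{Step 3.} Let $z_1,\ldots,z_n$ be arbitrary, arranged by decreasing norm. Step 2 for the first $k$ vectors gives $\|z_k\|\lesssim k^{-1/(2q)}\|\sum_{i\leq n}r_iz_i\|_2$. Since $\sum_{k\leq n}k^{-1/q}\leq2n^{1-1/q}$,
\begin{equation}\label{eq:avg}
\frac1n\sum_{k=1}^n\|z_k\|^2\lesssim n^{-1/q}\,\E\Big\|\sum_{k=1}^nr_kz_k\Big\|^2.
\end{equation}

\emph{Step 4.} Let $0<\delta\leq1$ and $n=\lfloor1/\delta\rfloor$. Assign each index $i$ independently and uniformly to one of $n$ classes $I_1,\ldots,I_n$. Apply \eqref{eq:avg} pointwise, with an independent Rademacher sequence, to $z_k=\sum_{i\in I_k}r_ix_i$, and take expectations. By symmetry we obtain
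\[\E\Big\|\sum_{i\in I_1}r_ix_i\Big\|^2\lesssim n^{-1/q}\,\E\Big\|\sum_ir_ix_i\Big\|^2.\]
We have $\delta\leq1/n\leq2\delta$, and deleting terms does not increase a Rademacher average. Hence, for independent $\{0,1\}$-valued $\delta_i$ of mean $\delta$, independent of $(r_i)$,
\[\Big\|\sum_i\delta_ir_ix_i\Big\|_2\lesssim\delta^{1/(2q)}\Big\|\sum_ir_ix_i\Big\|_2.\]
As $\P(|\g_i|>t)\leq e^{-t^2/2}$, it follows that
\[\Big\|\sum_i\g_ix_i\Big\|_2\leq\int_0^\infty\Big\|\sum_i\one_{\{|\g_i|>t\}}r_ix_i\Big\|_2\,dt\lesssim\int_0^\infty e^{-t^2/(4q)}\,dt\ \Big\|\sum_ir_ix_i\Big\|_2.\]
The last integral equals $\sqrt{\pi q}\eqsim L_\infty(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For sums of at most $n$ terms, the contraction principle and \eqref{eq:max} give $\|\sum\g_jx_j\|_2\leq(2\log 2n)^{1/2}\|\sum r_jx_j\|_2$. Let $\sT$ have at most $n$ elements and let $T_j\in\sT$ be distinct. Using also \eqref{eq:RG} and Proposition \ref{prop:MP}, we find
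\[\Big\|\sum_jr_jT_jx_j\Big\|_2\lesssim\DB(\sT)\Big\|\sum_j\g_jx_j\Big\|_2\lesssim\DB(\sT)L_n(X)\Big\|\sum_jr_jx_j\Big\|_2.\]
The $R$-bound can be computed on distinct operators \cite[Lemma 3.3]{CPSW}, so
\begin{equation}\label{eq:chain}
\DB(\sT)\leq\GB(\sT)\leq\RB(\sT)\lesssim L_n(X)\,\DB(\sT).
\end{equation}

For the lower estimate we follow \cite{KVW}. If $\min\{n,N(X)\}=1$ there is nothing to prove. Otherwise let $2\leq N\leq\min\{n,N(X)\}$ be finite, take $Q$ from \eqref{eq:JQ}, and fix a unit vector $y\in Y$. By \eqref{eq:coord}, the $N$ operators $x\mapsto e_k^*(Qx)y$ have $R$-bound at least $\sqrt N$ and $\g$-bound $\lesssim\sqrt{N/\log N}$. Thus $C_n(X,Y)\gtrsim\sqrt{\log N}$.
\end{proof}

\section{$R$-sectoriality versus $\g$-sectoriality}\label{sec:sect}

Fix $0<\alpha<1/2$ and put $\theta=2^{\alpha-1}$, so that
\[\sqrt2\,\theta<1<2\theta.\]
The first inequality will make our basis $\g$-bounded, and the second will prevent $R$-boundedness.

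For $\ell\geq1$ let $V_\ell$ be the complete binary tree whose leaves are at distance $\ell+2^\ell$ from the root. Number the vertices of $V_1,V_2,\ldots$ consecutively in depth-first order: a vertex is followed by the subtree of its first child, and then by the subtree of its second child. This identifies the disjoint union of the trees with $\{1,2,\ldots\}$. The set $\Delta_u$ consisting of $u$ and its descendants is then an \emph{interval} with least element $u$. We call $u$ and $v$ \emph{unrelated} if $\Delta_u\cap\Delta_v=\emptyset$. We write $\mathrm{ch}(u)$ for the set of children of $u$, and $d$ for the distance within a tree.

Define $B$ on $c_0$, and $W$ on the finitely supported sequences, by
\[Bf(u)=\theta\sum_{c\in\mathrm{ch}(u)}f(c),\qquad Wf(v)=\sum_{u\in\Delta_v}\theta^{d(v,u)}f(u).\]
On each $\ell^\infty(V_\ell)$ the operator $B$ is nilpotent and $W=(I-B)^{-1}$. Hence
\[y_u=We_u,\qquad y_u^*(f)=f(u)-Bf(u)\]
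is a biorthogonal system, and $(y_u)_{u\in V_\ell}$ is a basis of $\ell^\infty(V_\ell)$. For $\theta=1/2$, and in a different order, functionals of this form make up Lindenstrauss' basic sequence in $\ell^1$ \cite{Lin}.

The operator $W$ is unbounded for the supremum norm. The next lemma shows that it is nevertheless bounded on a large class of Gaussian vectors. The proof uses the division of a tree into heavy paths, familiar from \cite{SlT}.

\begin{lemma}\label{lem:tree}
Let $\xi$ be a centred real Gaussian vector in $\ell^\infty(V_1\cup\dots\cup V_\ell)$ such that $\xi(u)$ and $\xi(v)$ are uncorrelated whenever $u$ and $v$ are unrelated. Then
\[\|W\xi\|_2\lesssim(1-\sqrt2\,\theta)^{-1}\|\xi\|_2.\]
\end{lemma}

\begin{proof}
Assume $\|\xi\|_2=1$. Put $\eta=W\xi$ and $s(v)=\max_{u\in\Delta_v}\|\xi(u)\|_2\leq1$. A vertex $v$ has at most $2^i$ descendants at distance $i$, and they are pairwise unrelated. Therefore
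\begin{equation}\label{eq:var}
\|\eta(v)\|_2\leq\sum_{i\geq0}\theta^i2^{i/2}s(v)=\frac{s(v)}{1-\sqrt2\,\theta}.
\end{equation}
For each vertex which is not a leaf, choose one child with the larger value of $s$ and call it \emph{heavy}. All other vertices, including the roots, are \emph{light}. List the light vertices as $v_1,v_2,\ldots$ with $s(v_1)\geq s(v_2)\geq\cdots$. We claim that
\begin{equation}\label{eq:light}
s(v_k)\lesssim(\log(k+1))^{-1/2}.
\end{equation}

Fix $k$ and let $U=\{v:s(v)\geq s(v_k)\}$. For $i\leq k$ follow the path of heavy children starting at $v_i$, and let $u_i$ be its last vertex in $U$. Paths starting at different light vertices are disjoint, so $u_1,\ldots,u_k$ are distinct. If $u_i$ is not a leaf, its heavy child is outside $U$. Then so is its light child, and hence so is every proper descendant of $u_i$. It follows that the $u_i$ are pairwise unrelated and that $\|\xi(u_i)\|_2=s(u_i)\geq s(v_k)$. In particular the $\xi(u_i)$ are independent, and \eqref{eq:max} gives $s(v_k)^2\log k\leq16$. Together with $s(v_1)\leq1$ this proves \eqref{eq:light}.

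By \eqref{eq:union}, \eqref{eq:var} and \eqref{eq:light}, the variable $\eta^*=\max_k|\eta(v_k)|$ satisfies $\|\eta^*\|_2\lesssim(1-\sqrt2\,\theta)^{-1}$. Finally, $\eta=\xi+B\eta$, and one of any two siblings is light. Hence, pointwise,
\[\|\eta\|_\infty\leq\|\xi\|_\infty+\theta\|\eta\|_\infty+\theta\eta^*.\]
Since $\theta<2^{-1/2}$, the middle term can be absorbed on the left.
\end{proof}

Let $S_k=\sum_{u\leq k}y_u^*\otimes y_u$ and $\sS=\{S_k:k\geq0\}$. Let $\sS_\ell$ be the set of restrictions of the $S_k$ to the invariant subspace $\ell^\infty(V_\ell)$.

\begin{proposition}\label{prop:basis}
The sequence $(y_u)_{u\geq1}$ is a Schauder basis of $c_0$, and
\[\GB(\sS)\lesssim_\alpha1,\qquad\RB(\sS_\ell)\geq\tfrac13\,2^{\alpha\ell}\quad(\ell\geq1).\]
\end{proposition}

\begin{proof}
Let $P_k$ be the projection onto the first $k$ coordinates. On finitely supported sequences,
\begin{equation}\label{eq:comm}
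S_k=WP_k(I-B)=P_k-W(P_kB-BP_k),
\end{equation}
and
\[(P_kB-BP_k)f(u)=\theta\sum_{c\in\mathrm{ch}(u)}\one_{\{u\leq k<c\}}f(c).\]
To estimate the $\g$-bound it suffices to consider indices $k_1\leq\dots\leq k_m$, with repetitions allowed, and real finitely supported $f_1,\ldots,f_m$. Put
\[M=\max_{i\leq m}\Big\|\sum_{j\leq i}\g_jf_j\Big\|_\infty,\qquad\xi=\sum_{j=1}^m\g_j(P_{k_j}B-BP_{k_j})f_j.\]
L\'evy's inequality gives $\|M\|_2\leq\sqrt2\,\|\sum_j\g_jf_j\|_2$. The sets $\{j:u\leq k_j\}$ and $\{j:u\leq k_j<c\}$ are intervals, so
\begin{equation}\label{eq:levy}
\Big\|\sum_j\g_jP_{k_j}f_j\Big\|_\infty\leq2M,\qquad\|\xi\|_\infty\leq4M.
\end{equation}
Because $\Delta_u$ is an interval, $\xi(u)$ involves only those $\g_j$ with $k_j\in\Delta_u$. Thus Lemma \ref{lem:tree} applies to $\xi$, and \eqref{eq:comm} and \eqref{eq:levy} give
\[\Big\|\sum_j\g_jS_{k_j}f_j\Big\|_2\leq2\|M\|_2+\|W\xi\|_2\lesssim_\alpha\Big\|\sum_j\g_jf_j\Big\|_2.\]
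In particular the $S_k$ are uniformly bounded. As the $y_u$ span a dense subspace, they form a basis.

For the lower estimate let $u$ range over the leaves of $V_\ell$. Then $(S_u-S_{u-1})e_u=y_u$ and $\|\sum_ur_ue_u\|_\infty=1$, whence $\|\sum_ur_uy_u\|_2\leq2\RB(\sS_\ell)$. There are $2^{2^\ell}$ vertices $v$ at distance $2^\ell$ from the root. Each has $2^\ell$ leaves below it, and
\[\sum_ur_uy_u(v)=\theta^\ell\sum_{u\in\Delta_v}r_u.\]
The right-hand side equals $(2\theta)^\ell=2^{\alpha\ell}$ with probability $2^{-2^\ell}$, independently for different $v$. With probability at least $1-e^{-1}>1/2$ this happens for some $v$. Hence $2\RB(\sS_\ell)\geq2^{\alpha\ell}/\sqrt2$.
\end{proof}

We pass from bases to operators by a lacunary multiplier. The next lemma is a quantitative variant of \cite[Lemma 0.2 and Theorem 0.3]{AL}, and is proved by the same method.

\begin{lemma}\label{lem:mult}
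Let $\sS=\{S_k:k\geq0\}$ be the partial sum projections of any finite or infinite Schauder basis of a nonzero complex space, and suppose that $K=\GB(\sS)<\infty$. Put $D_k=S_k-S_{k-1}$ and $A=\sum_k2^{-k^2}D_k$. Then $A$ is compact and injective, has dense range, and is $\g$-sectorial of angle zero. Moreover,
\[\|A\|\leq2K,\qquad\GB(\sE_A)\lesssim K,\qquad\RB(\sS)\leq\RB(\sF_A)+7K.\]
\end{lemma}

\begin{proof}
Since $\|D_k\|\leq2K$, the series converges absolutely. This gives compactness and the norm estimate, and injectivity and density of the range are clear. Put $\lambda_k=2^{-k^2}$, but $\lambda_k=0$ if $k$ exceeds the length of the basis. Let either $\phi(w)=(1+w)^{-1}$ and $|\arg z|\leq\omega<\pi$, or $\phi(w)=e^{-w}$ and $z>0$. Testing on the basis vectors shows that
\[\phi(zA)=I+\sum_k\big(\phi(z\lambda_k)-\phi(z\lambda_{k+1})\big)S_k.\]
The moduli of the coefficients sum to at most $\int_0^\infty|\phi'(se^{i\arg z})|\,ds$. This is $\lesssim_\omega1$ in the first case and equals $1$ in the second, which proves the assertions on $\g$-bounds.

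For $t_k=2^{k^2+k}$ we have
\[\big\|(I+t_kA)^{-1}-(I-S_k)\big\|\leq2K\Big(\sum_{j\leq k}\frac1{t_k\lambda_j}+\sum_{j>k}t_k\lambda_j\Big)\leq6K\,2^{-k}.\]
Summing over $k\geq1$ gives $\RB(\sS)\leq\RB(\sF_A)+1+6K$, and $K\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c0}]
Combine Proposition \ref{prop:basis} with Lemmas \ref{lem:mult} and \ref{lem:three}.
\end{proof}

These examples can be moved to other spaces. Let $J:E\to X$ and $Q:X\to E$ satisfy $QJ=I$, and put $b=\|J\|\|Q\|$. For $A\in\calL(E)$ let $\widetilde A=JAQ+I-JQ$. For both functions $\phi$ above we have $\phi(t\widetilde A)=J\phi(tA)Q+\phi(t)(I-JQ)$, and hence
\begin{equation}\label{eq:transfer}
\GB(\sE_{\widetilde A})\leq b\,\GB(\sE_A)+1+b,\qquad\RB(\sF_A)\leq b\,\RB(\sF_{\widetilde A}).
\end{equation}
By Sobczyk's theorem, a copy of $c_0$ in a separable space is complemented. So there is a $\g$-sectorial operator which is not $R$-sectorial on every separable space containing $c_0$, for instance on $C[0,1]$.

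For a quantitative statement, define
\[\Gamma_K(X)=\sup\{\RB(\sF_A):A\in\calL(X)\text{ invertible},\ \GB(\sE_A)\leq K\},\qquad K\geq1.\]
Taking $A=I$ shows that $\Gamma_K(X)\geq1$, and Theorem \ref{thm:main} gives $\Gamma_K(X)\lesssim KL_\infty(X)$.

\begin{proposition}\label{prop:rate}
Let $X$ be a nonzero complex Banach space.
\begin{enumerate}[(i)]
\item For $0<\alpha<1/2$ there is a $K$, depending only on $\alpha$, such that $\Gamma_K(X)\gtrsim_\alpha L_\infty(X)^{2\alpha}$.
\item There is a universal $K$ such that $\Gamma_K(L^2(\R;X))\eqsim L_\infty(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $|V_\ell|\leq N(X)$. Apply Lemma \ref{lem:mult} to the basis $(y_u)_{u\in V_\ell}$ of $\ell^\infty(V_\ell)$, and then use \eqref{eq:JQ} and \eqref{eq:transfer}. We obtain an invertible $A_\ell\in\calL(X)$ and a constant $K_\alpha$ with
\begin{equation}\label{eq:Al}
\|A_\ell\|\leq K_\alpha,\qquad\GB(\sE_{A_\ell})\leq K_\alpha,\qquad\RB(\sF_{A_\ell})\geq\tfrac16\,2^{\alpha\ell}-K_\alpha.
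\end{equation}
Since $\log|V_\ell|\eqsim2^\ell$ and $\Gamma_K(X)\geq1$, the assertion follows.

(ii) By Fubini's theorem, the estimate of Proposition \ref{prop:MP} holds in $L^2(\R;X)$ with the same constant as in $X$. With \eqref{eq:RG} this gives the upper bound.

For the lower bound let $2\leq N\leq N(X)$ be finite and $E=\ell^\infty_N\oplus_2\ell^2_N$. The space $L^2(\R;X)$ contains a $1$-complemented isometric copy of $X\oplus_2\ell^2_N$, so \eqref{eq:transfer} is available with $b\leq2$. Put $a=\sqrt{(\log N)/N}$ and consider the basis
\[(e_1,ae_1),\ (0,e_1),\ \ldots,\ (e_N,ae_N),\ (0,e_N)\]
of $E$. Its partial sum projections are
\[S_{2k}(x,h)=(P_kx,P_kh),\qquad S_{2k-1}(x,h)=(P_kx,P_{k-1}h+ax_ke_k).\]
The $P_k$ have $\g$-bound $1$ on $\ell^2_N$ and, by \eqref{eq:levy}, at most $2\sqrt2$ on $\ell^\infty_N$. Since $\ell^2_N$ is a Hilbert space, the maps $x\mapsto ax_ke_k$ have the same $R$- and $\g$-bounds as the functionals $ae_k^*$. By \eqref{eq:coord}, the $S_k$ therefore have $\g$-bound $\lesssim1$ and $R$-bound at least $\sqrt{\log N}$. Now apply Lemma \ref{lem:mult} and \eqref{eq:transfer}.
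\end{proof}

\begin{remark}
By Theorem \ref{thm:main}, part (i) is false for $\alpha>1/2$. We do not know whether it holds for $\alpha=1/2$, that is, whether the optimal order found in (ii) can be reached on $\ell^\infty_N$ itself.
\end{remark}

For the last assertion of Theorem \ref{thm:sect} we need a positive result. Recall that $X$ has the \emph{Schur property} if weakly null sequences in $X$ are norm null. The idea of deriving weak compactness of orbits from randomized boundedness comes from \cite{HKK}.

\begin{proposition}\label{prop:schur}
Let $X$ be a complex Banach space with the Schur property whose dual is isomorphic to a subspace of an $L^1$-space. Then on $X$ every $\g$-sectorial operator is $R$-sectorial, every $\g$-bounded $C_0$-semigroup is $R$-bounded, and every operator with $\g$-bounded powers has $R$-bounded powers.
\end{proposition}

\begin{proof}
\emph{Step 1: every $\g$-bounded set $M\subseteq X^*$ is relatively weakly compact.} By the Kadec--Pe{\l}czy\'nski theorem \cite[Section 5.2]{AK}, a bounded subset of $L^1$ which is not relatively weakly compact contains a complemented basic sequence equivalent to the unit vector basis of $\ell^1$. So if the assertion fails, there are $x_k^*\in M$ and a bounded $U:X^*\to\ell^1$ with $Ux_k^*=e_k$. For each $n$, local reflexivity applied to $U^*e_1,\ldots,U^*e_n$ gives $x_1,\ldots,x_n\in X$ with $x_k^*(x_k)=1$ and $\|\sum a_kx_k\|\leq2\|U\|\max|a_k|$. By \eqref{eq:max}, $n\leq8\|U\|^2\GB(M)^2\log(2n)$ for all $n$, which is absurd.

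\emph{Step 2.} Let $F:(0,\infty)\to\calL(X)$ have $\g$-bounded range and satisfy
\begin{equation}\label{eq:res}
(t-s)F(t)F(s)=tF(t)-sF(s),\qquad s,t>0.
\end{equation}
We show that there are $\tau>0$ and $P,H\in\calL(X)$ with $\|H\|\leq1/2$ such that
\begin{equation}\label{eq:series}
F(t)=P+\frac\tau t\sum_{k\geq0}\Big(1-\frac\tau t\Big)^kH^{k+1},\qquad t\geq\tau.
\end{equation}
By \eqref{eq:res} the values of $F$ commute, and for fixed $s$,
\begin{equation}\label{eq:erg}
(I-F(s))F(t)=\frac s{t-s}\big(F(s)-F(t)\big)\to0\quad\text{in norm as }t\to\infty.
\end{equation}
Let $x^*\in X^*$. By Step 1, $F(s_k)^*x^*$ converges weakly to some $z^*$ along a sequence $s_k\to\infty$. By \eqref{eq:erg}, every $F(s)^*$ fixes $z^*$. Moreover $x^*-z^*$ lies in the norm closed span of the vectors $(I-F(s_k))^*x^*$, so \eqref{eq:erg} also gives $F(t)^*(x^*-z^*)\to0$. Thus $F(t)^*x^*\to z^*$ in norm.

Consequently, for all $s_k,t_k\to\infty$ and all unit vectors $x_k$, the sequence $(F(s_k)-F(t_k))x_k$ is weakly null, and hence norm null. So $F(t)$ converges in operator norm to some $P$, and $F(t)P=PF(t)=P=P^2$ by \eqref{eq:erg}. Then $F-P$ also satisfies \eqref{eq:res}. Choose $\tau$ such that $H=F(\tau)-P$ has norm at most $1/2$. Now $(F(t)-P)(tI-(t-\tau)H)=\tau H$, and \eqref{eq:series} follows.

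\emph{Step 3.} Let $A$ be $\g$-sectorial and $F(t)=(I+tA)^{-1}$. Both $F$ and $t\mapsto I-F(1/t)$ satisfy \eqref{eq:res}. The operators in \eqref{eq:series} have $R$-bound at most $\|P\|+1$, so $F$ is $R$-bounded near $\infty$ and near $0$. It is smooth on the compact interval in between. Hence $A$ is $R$-sectorial.

Suppose in addition that $A$ is bounded. With $\lambda=1/t$, the right-hand side of \eqref{eq:series} extends to a holomorphic function $G$ on the disc $|\lambda|<1/\tau$. By the identity theorem, $(\lambda+A)G(\lambda)=G(\lambda)(\lambda+A)=\lambda I$ there. So the resolvent of $A$ has at most a simple pole at $0$.

\emph{Step 4.} Let $-A$ generate a $\g$-bounded $C_0$-semigroup. As $t\to0$, the operators $(I+tA)^{-1}$ tend to $I$ strongly, and in norm by Step 2. Hence they are invertible for small $t$, and $A$ is bounded. Step 3 applies to $A+i\beta$ for every real $\beta$. Therefore the spectrum of $A$ consists of finitely many simple poles $i\beta_j$ and a compact subset of the open right half-plane. With the corresponding spectral projections,
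\[e^{-tA}=\sum_je^{-i\beta_jt}\Pi_j+e^{-tA}\Pi.\]
The last term and its derivative decay exponentially, so $\sE_A$ is $R$-bounded.

Finally let $T$ have $\g$-bounded powers. For $|\zeta|=1$ the operator $I-\zeta T$ is $\g$-sectorial, because
\[(I+t(I-\zeta T))^{-1}=\sum_{k\geq0}\frac{t^k\zeta^k}{(1+t)^{k+1}}\,T^k.\]
By Step 3, the spectrum of $T$ meets the unit circle in finitely many simple poles $\zeta_j$. Thus $T^k=\sum_j\zeta_j^k\Pi_j+T^k\Pi$ with $\sum_k\|T^k\Pi\|<\infty$, and the powers are $R$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sect}]
If $X$ has finite cotype, then so has $L^p(\R;X)$, and (i)--(iii) follow from Theorem \ref{thm:main}.

If $X$ does not have finite cotype, fix $\alpha=1/4$. The operators $A_\ell$ in \eqref{eq:Al} now exist for all $\ell$. Define
\[(Af)(s)=A_\ell f(s),\qquad\ell-1\leq|s|<\ell.\]
This is a bounded injective operator with dense range on $L^p(\R;X)$. Using $p$-th moments in \eqref{eq:def}, as the Kahane--Khintchine inequalities allow, Fubini's theorem gives $\GB(\sE_A)\lesssim_pK_\alpha$. On the other hand, $\RB(\sF_A)\geq\sup_\ell\RB(\sF_{A_\ell})=\infty$. By Lemma \ref{lem:three}, each of (i)--(iii) fails.

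Bourgain and Delbaen \cite{BD} constructed an infinite-dimensional $\mathscr L^\infty$-space with the Schur property. Like every infinite-dimensional $\mathscr L^\infty$-space, it contains $\ell^\infty_n$'s uniformly and its dual embeds into an $L^1$-space (see \cite{LR}). Its complexification therefore fails finite cotype and satisfies the hypotheses of Proposition \ref{prop:schur}.
\end{proof}

\section{Repetitions and $\g$-boundedness}\label{sec:distinct}

The gap between $\DB$ and $\GB$ appears when the coordinate functionals in \eqref{eq:coord} are replaced by projections onto blocks.

\begin{lemma}\label{lem:blocks}
Let $m\geq2$, $E=\ell^\infty_m(\ell^\infty_m)$ and $F=\ell^2_m(\ell^\infty_m)$. Let $T_k:E\to F$ keep the $k$-th block and set the other blocks to zero. Then $\sT=\{T_1,\ldots,T_m\}$ satisfies
\[\DB(\sT)\lesssim\sqrt{m/\log m},\qquad\GB(\sT)\gtrsim\sqrt m.\]
\end{lemma}

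\begin{proof}
Given $x_1,\ldots,x_m\in E$, choose $i_k$ such that $|x_k(k,i_k)|=\max_i|x_k(k,i)|$. The map $x\mapsto(x(k,i_k))_{k\leq m}$ is a contraction from $E$ to $\ell^\infty_m$, so \eqref{eq:coord} gives
\[\E\Big\|\sum_k\g_kT_kx_k\Big\|_F^2=\sum_k|x_k(k,i_k)|^2\lesssim\frac m{\log m}\,\E\Big\|\sum_k\g_kx_k\Big\|_E^2.\]
For the second estimate use each $T_k$ exactly $m$ times, on the unit vectors $e_{k1},\ldots,e_{km}$ of the $k$-th block. By \eqref{eq:max},
\[\E\Big\|\sum_{k,i}\g_{ki}T_ke_{ki}\Big\|_F^2\geq\frac{m\log m}{16},\qquad\E\Big\|\sum_{k,i}\g_{ki}e_{ki}\Big\|_E^2\leq2\log(2m^2).\qedhere\]
\end{proof}

For part (ii) of Theorem \ref{thm:distinct} we use two known results. Here $|\cdot|$ is the Euclidean norm.

\begin{facts}\label{facts:TM}\
\begin{enumerate}[(i)]
\item (Talagrand \cite[Theorem 2]{Tal87}.) Let $\Theta\subseteq\R^m$ be finite with $\E\sup_{t\in\Theta}|\sum_j\g_jt(j)|\leq1$. Then there are $u_k\in\R^m$ with $|u_k|\lesssim(\log(k+1))^{-1/2}$ such that each $t\in\Theta$ can be written as $\sum_{k\geq1}a_ku_k$ with $\sum_k|a_k|\leq1$.
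\item (Maurey and Pietsch; see \cite[Theorem 11.14 and Corollary 2.15]{DJT}.) Let $Z$ have cotype $q$ and let $q<p<\infty$. For every operator $\Psi:\ell^\infty_M\to Z$ there is a probability vector $\mu$ such that $\|\Psi b\|\lesssim_{Z,p}\|\Psi\|(\sum_i\mu_i|b_i|^p)^{1/p}$ for all $b$.
\end{enumerate}
\end{facts}

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
(i) The upper estimate is contained in \eqref{eq:chain}, and singletons show that $C\geq1$. Let $m\geq2$ be an integer with $m^2\leq\min\{n,N(X)\}$, and let $E$, $F$ and $T_k$ be as in Lemma \ref{lem:blocks}. Take $J$ and $Q$ from \eqref{eq:JQ} for $E=\ell^\infty_{m^2}$. The space $F$ embeds $2$-isomorphically into some $\ell^\infty_M$. Since $N(Y)=\infty$, there is a $4$-isomorphic embedding $U:F\to Y$. The family $\{UT_kQ:k\leq m\}$ then shows that $C\gtrsim\sqrt{\log m}$. Hence $C\gtrsim L_n(X)$.

If $N(X)=\infty$, scaling gives finite families $\sT_k$ with $\DB(\sT_k)\leq2^{-k}$ and $\GB(\sT_k)\geq k$. Deleting terms does not increase a Gaussian average, so $\DB$ is subadditive under unions. Thus $\sT=\bigcup_k\sT_k$ has $\DB(\sT)\leq1$ and $\GB(\sT)=\infty$.

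(ii) By taking real and imaginary parts of vectors in $c_0$, we may work with real scalars. Assume $\DB(\sT)\leq1$. Let $T_1,\ldots,T_n\in\sT$ be distinct and let $I_1,\ldots,I_n$ be a partition of $\{1,\ldots,m\}$. Let $x_1,\ldots,x_m\in c_0$ be finitely supported with $\|\sum_j\g_jx_j\|_2\leq1$. By density it suffices to show that
\begin{equation}\label{eq:goal}
\Big\|\sum_{i=1}^n\sum_{j\in I_i}\g_jT_ix_j\Big\|_2\lesssim_Y1.
\end{equation}
Apply Facts \ref{facts:TM}(i) to $\Theta=\{(x_j(\nu))_{j\leq m}:\nu\geq1\}$ and put $z_j=(u_k(j))_{k\geq1}\in c_0$. The coefficients representing the points of $\Theta$ (chosen to be zero for the point $0$) are the rows of a contraction $U:c_0\to c_0$ with $Uz_j=x_j$.

Fix $M\geq1$ and put $\sigma_{ik}=(\sum_{j\in I_i}u_k(j)^2)^{1/2}$. Let $(\g_i')$ be a Gaussian sequence on a second probability space $\Omega'$, and define $\Psi:\ell^\infty_{nM}\to L^2(\Omega';Y)$ by
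\[\Psi b=\sum_{i=1}^n\g_i'\,T_iU\Big(\sum_{k\leq M}\sigma_{ik}b_{ik}e_k\Big).\]
The $T_i$ are distinct and $\sum_i\sigma_{ik}^2=|u_k|^2$. So for $\|b\|_\infty\leq1$, \eqref{eq:union} gives
\[\|\Psi b\|\leq\Big\|\max_{k\leq M}\Big|\sum_i\g_i'\sigma_{ik}b_{ik}\Big|\Big\|_2\lesssim1.\]
Let $g_{ik}=\sigma_{ik}^{-1}\sum_{j\in I_i}\g_ju_k(j)$, with $g_{ik}=0$ if $\sigma_{ik}=0$. Each $g_{ik}$ is standard Gaussian or zero, and $L^2(\Omega';Y)$ has finite cotype. Hence Facts \ref{facts:TM}(ii) gives $\|\Psi g\|_2\lesssim_Y1$.

On the other hand, $\Psi g=\sum_i\g_i'\eta_i$, where the vectors $\eta_i=\sum_{j\in I_i}\g_jT_iUP_Mz_j$ are independent and symmetric. By \eqref{eq:RG},
\[\Big\|\sum_i\eta_i\Big\|_2=\Big\|\sum_ir_i\eta_i\Big\|_2\lesssim\|\Psi g\|_2\lesssim_Y1.\]
Letting $M\to\infty$ proves \eqref{eq:goal}.

(iii) If $X$ has finite cotype, use \eqref{eq:chain}. Otherwise apply (i) with $Y=X$.
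\end{proof}

\end{document}
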